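\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\md{\mathrm d}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cS{\mathcal S}
\newcommand\cK{\mathcal K}
\newcommand\av[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Invading roll wave fronts]{Existence of invading roll wave fronts for the Saint Venant equations of inclined thin-film flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faye, Rodrigues, Yang and Zumbrun observed numerically that roll waves invade unstable uniform flow along fronts, and asked for a rigorous theory. We construct invading fronts as exact time-periodic entropy solutions of the inviscid Saint Venant equations, which create one new shock per period. For Froude number $F$ close to $2$ the speed and the frequency may both be prescribed. In particular, there is a front with the speed, frequency and decay predicted by marginal stability, and we identify the roll wave in its wake. For $2<F\le4$ we obtain high-frequency fronts at every speed between the characteristic speeds. We also show, near onset, that prescribed finite trains of rolls grow out of arbitrarily small perturbations of uniform flow.
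\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hydraulic shocks of the Saint Venant equations were classified in \cite{YZ,FRYZ}, and \cite{FRYZ} determined exactly which of them are convectively stable. Past the stability boundary, the simulations of \cite{FRYZ} show an interface that advances into the uniform flow and leaves roll waves behind it. Its speed agrees with a linear prediction. Two questions were left open there: to treat these invading fronts rigorously, and to find which roll wave they produce.

In this paper we prove that invading fronts exist, in particular at the predicted speed, and we compute their wakes. The equations, for height $h$ and total flow $q$, are
\begin{equation}\label{sv}
\partial_th+\partial_xq=0,\qquad
\partial_tq+\partial_x\Big(\frac{q^2}h+\frac{h^2}{2F^2}\Big)=h-\frac{|q|q}{h^2}.
\end{equation}
They are invariant under $(h,q,x,t)\mapsto(kh,k^{3/2}q,kx,k^{1/2}t)$. The uniform flow $(1,1)$ has characteristic speeds $1\pm1/F$ and is unstable for $F>2$. In that range Dressler \cite{Dr} found a two-parameter family of periodic traveling waves $(H,Q)(x-ct)$ with one shock per period, the \emph{roll waves}.

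Rigorous work on discontinuous waves of \eqref{sv} concerns perturbations of waves whose shocks are already present; see \cite{JNRYZ,RZ} for roll waves and \cite{YZ,FRYZ,ABYZ} for shock profiles. The growth of roll waves out of uniform flow has been studied through amplitude equations and simulation \cite{YK,Kr,JK,BM}. Convergence to sawtooth waves is known for scalar balance laws \cite{Ly,FH}. Pattern-forming fronts have been constructed near onset for parabolic equations \cite{CE,EW}, also with a conservation law \cite{Hi}, by reduction to finitely many critical modes. No such reduction is available here: all wave numbers become unstable together at $F=2$, and a front has to break infinitely many times. To our knowledge, no solution of \eqref{sv} was known to connect uniform flow to a roll wave by creating its shocks.

\begin{definition}
An \emph{invading front} of speed $s$ and frequency $\omega>0$ is a bounded entropy solution of \eqref{sv} on $\R^2$, with $\inf h>0$, such that:
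\begin{enumerate}
\item it is $2\pi/\omega$-periodic in time in the frame $x-st$;
\item it tends to $(1,1)$, uniformly, as $x-st\to-\infty$;
\item for large $x-st$ it equals a roll wave of speed $c>s$, called its \emph{wake}.
\end{enumerate}
\end{definition}

Other upstream heights follow by scaling. All solutions below are locally Lipschitz away from Lax shocks. Our fronts create one shock per period. Counting shocks and conserving mass therefore give, for a wake of period $L$ and means $\av H,\av Q$,
\begin{equation}\label{select}
L=\frac{2\pi(c-s)}\omega,\qquad \av Q-s\av H=1-s.
\end{equation}

\subsection{Results}
The precise statements are given in the sections indicated.

\subsubsection{Fronts near onset} (Section \ref{s:onset})
Set
\[
s_{\rm abs}=1+\frac2{F^2},\qquad \omega_*=\frac{F^2-4}{2F}.
\]
The first is the absolute spreading speed computed in \cite{FRYZ}. In the frame of that speed, $\pm i\omega_*$ are the branch points of the dispersion relation. Theorem \ref{t:onset} shows that, for $F$ close to $2$, there is an invading front with
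\begin{equation}\label{param}
s=1+\frac1F-\kappa\,\frac{F-2}{F^2},\qquad\omega=\varpi\,\omega_*,
\end{equation}
for all $(\kappa,\varpi)$ in any given compact subset of $(0,\infty)^2$.

\subsubsection{The marginal front and its wake} (Sections \ref{s:onset} and \ref{s:tail})
The choice $\kappa=\varpi=1$ gives $(s,\omega)=(s_{\rm abs},\omega_*)$ exactly. These are the values singled out by the marginal stability principle \cite{DL,vS,AHS}, and with them \eqref{select} is a closed system for the wake. As $F\to2$ the period of the wake tends to $X_*/2\approx2.03$, where
\begin{equation}\label{Xstar}
8\tanh\frac{X_*}4-X_*+\frac{X_*^2}{2\pi}=\frac{3\pi}2.
\end{equation}
By Theorem \ref{t:tail}, the front decays upstream like $O(|x-st|\,e^{F^2(x-st)/2})$ in mean square. The exponent is the optimal weight found in \cite{FRYZ}.

\subsubsection{Global patterns and formation of rolls} (Section \ref{s:onset})
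Corollary \ref{c:pattern} gives, near onset, exact solutions consisting of an invading front, a widening zone of roll waves, and a terminal shock to a constant state. Their end states admit no noncharacteristic hydraulic shock. Theorem \ref{t:form} gives heteroclinic orbits from uniform flow to finite trains of rolls with prescribed amplitudes.

\subsubsection{Fronts away from onset} (Section \ref{s:short})
For every $2<F\le4$ and every $s\in(1-1/F,1+1/F)$, Theorem \ref{t:short} gives invading fronts of speed $s$ and of every sufficiently high frequency. This includes $s=s_{\rm abs}$.

\subsection{Discussion and open problems}
We solve \eqref{sv} \emph{sideways}, starting from the wake. In a frame whose speed lies between the characteristic speeds, and with $-x$ as evolution variable, the system for $F>2$ satisfies the subcharacteristic condition, so uniform flow is attracting. We open each shock of the wake, backward in time, into a centered compression wave. The difficulty is to show that no further singularity appears, since a shock of the fast family formed in this direction would violate the entropy condition. A roll wave lies exactly on the threshold for such a singularity, because of its sonic point. The sign of the deviation of the mass flux decides on which side of the threshold the solution falls; see \eqref{cone} and \eqref{deq}.

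Several tools are borrowed. Exchanging $x$ and $t$, and building solutions backward from a target, are standard in control theory \cite{Li,AM}. Characteristic coordinates are classical \cite{CF}, and the Riccati variables are those of Lax \cite{La}. Our limit system at $F=2$ is the inviscid amplitude equation of \cite{YK,Kr}. Its time reversal is a convolution model similar to those whose critical thresholds are studied in \cite{LT}.

These are existence results. We prove neither uniqueness nor stability of the fronts, nor convergence to them from dambreak data. Their shocks are born at full strength, which is not the generic way of breaking. In particular we do not claim that \eqref{Xstar} describes the rolls simulated in \cite{FRYZ}, whose period is roughly estimated there as $1$. The terminal shock of those simulations absorbs rolls, whereas ours travels with them. The absorbing terminal shock, and the marginal front for $F$ far from $2$, remain open.

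\section{Riemann invariants and traveling waves}

\subsection{Scaled equations}
Put $\eps=(F-2)/4$, $g_0=2/F$, $\tau=\eps Ft$ and $y=\frac{F^2}2\big(x-(1+\frac1F)t\big)$. Define $U,V$ by
\[
\frac{Fq}h+2\sqrt h=(F+2)\big(1+\tfrac23\eps U\big),\qquad
\frac{Fq}h-2\sqrt h=(F-2)\big(1+\tfrac23\eps V\big).
\]
For Lipschitz solutions with $h,q>0$, \eqref{sv} is equivalent to
\begin{equation}\label{uv}
U_\tau+\lambda U_y=-G,\qquad \eps V_\tau-mV_y=-(1+\eps)G,\qquad G=g\,(V-U),
\end{equation}
where, with $R=(1+\eps)U-\eps V$,
\begin{gather*}
\lambda=(1+\eps)U+\tfrac13\eps V,\qquad m=1-\tfrac13\eps(1+\eps)U-\eps^2V,\\
r:=\sqrt h=1+\tfrac23\eps R=m+\eps\lambda,\qquad
g=\frac{g_0}r+\frac{2\eps^2(1+\eps)g_0^2}{3r^2}(V-U).
\end{gather*}
The equilibria are the states $U=V$. We call the characteristics of speed $\lambda$ \emph{fast} and those of direction $(\md y,\md\tau)=(-m,\eps)$ \emph{slow}. We use \eqref{uv} only for $|U|,|V|\le3$ with $\eps$ small, or for $(U,V)$ small with $\eps\le1/2$. In both cases $r,m,g,q>0$.

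Write $h=1+\frac43\eps\rho$ and $Fq-(F+1)h+1=\frac83\eps^2J$. Conservation of mass becomes
\begin{equation}\label{mass}
\rho_\tau+J_y=0,\qquad \rho=\tfrac12(1+r)R,\qquad J=r^2V+\tfrac16(2r+1)R^2.
\end{equation}
All these expressions are smooth at $\eps=0$. There $\rho=U$, $J=V+U^2/2$, and
\begin{equation}\label{limit}
U_\tau+UU_y=U-V,\qquad V_y=V-U.
\end{equation}

\subsection{Trains of rolls}
We recall the waves of \cite{Dr,JNRYZ,FRYZ}, scaled so that their sonic height is $H_s=1$. They have $c=1+1/F$ and $Q=cH-1/F$, so they depend only on $y$ and satisfy $J=0$. They consist of increasing \emph{ramps}, on which
\[
H'=\frac{F^2H^2-(2F+1)H+1}{H^2+H+1},
\]
separated by Lax shocks from $H_+>1$ down to $H_-<1$, with $H_+H_-(H_++H_-)=2$. The numerator is positive for $H>H_{\min}:=\nu_F^{-2}$ and vanishes at $H_{\min}$, where $\nu_F>1$ solves $\nu_F(\nu_F+1)=F$. The state of height $H_{\min}$ is an equilibrium, $U=V=U_{\min}$. On these waves $\lambda$ has the sign of $H-1$, and $U$ increases with $H$.

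The \emph{amplitude} of a shock is $A=(\rho_+-\rho_-)/2$. We use two kinds of \emph{trains}. Their shocks are at points $y_n$, $n\in I$, decreasing in $n$, with $y_0=0$.
\begin{itemize}
\item A \emph{periodic train} is a roll wave. Here $I=\mathbb Z$ and $y_n=-nX$. We put $M=\int_0^X\rho\,\md y$.
\item A \emph{finite train} has $I=\{0,\dots,N\}$. It rises from $H_{\min}$ at $y=-\infty$, has shocks of amplitudes $A_N,\dots,A_1$, and ends at $y=0$ with a shock down to the constant state $H_{\min}$.
\end{itemize}
In scaled variables the profile equation and the jump condition read
\[
\rho_y=\frac{6F+2(2F^2-2F-1)\rho+\frac83\eps F^2\rho^2}{F^2(h^2+h+1)},\qquad
\rho_++\rho_-=O\big(\eps(\rho_+^2+\rho_-^2)\big).
\]
Hence trains with amplitudes in $(0,2)$ depend smoothly on small $\eps\ge0$. At $\eps=0$,
\begin{equation}\label{train0}
V=-\tfrac12U^2,\quad U_y=1+\tfrac12U,\quad U_\pm=\pm A,\quad U_{\min}=-2,\quad A=2\tanh\tfrac X4,\quad M=4A-2X.
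\end{equation}

On a train, $Fq/h-2r=F+1-r^{-2}-2r$. This is concave in $r$, and its values at the two sides of a shock differ by $(r_+-r_-)\big((r_++r_-)(r_+r_-)^{-2}-2\big)$. The jump condition gives $r_+r_-<1$, so this difference is positive. Therefore
\begin{equation}\label{kick}
V_+>V_-\ \text{ at each shock if }\eps>0,\qquad U,V\ge U_{\min}\ \text{ on each train}.
\end{equation}

\section{The sideways problem}\label{s:side}

Fix a train and a number $T>0$. The $n$th shock will be born at $B_n=(y_n,nT)$. Put $S=-X/T$ for a periodic train and $S=-3$ for a finite one, and let $\xi=y-S\tau$. We work in two regimes.
\begin{itemize}
\item[(O)] $\eps\ge0$ is small, $T$ lies in a compact subset of $(0,\infty)$, and $A$ (or $A_1,\dots,A_N$) lies in a compact subset of $(0,2)$.
\item[(S)] $\eps\in(0,1/2]$ is fixed, the train is periodic, $A$ is small, and $S$ lies in a compact subset of $(-1/\eps,0)$. Here $X$ and $T$ are comparable to $A$.
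\end{itemize}

\subsection{Characteristic coordinates}
In both regimes $\eps\int_{y_{n+1}}^{y_n}\md y/m<T$. So the slow characteristic of the train that leaves $B_n$ to the left reaches $y_{n+1}$ before time $(n+1)T$. The fast characteristic that arrives at $B_{n+1}$ from the right stays, in the past, between $y_{n+1}$ and the next sonic point. The two meet transversally at a point $C_n$. Let $\Gamma$ be the zigzag $\cdots B_nC_nB_{n+1}\cdots$. For a finite train it is completed by the backward fast characteristic from $B_0$ and the forward slow characteristic from $B_N$.

Along $\Gamma$, $y$ decreases as $\tau$ increases. We keep the train on the right of $\Gamma$, so the $n$th shock is kept for $\tau\ge nT$ only. The task is to fill in the left of $\Gamma$ without shocks.

We use coordinates $(\alpha,\beta)$ in which columns are fast characteristics, run backward in time, and rows are slow characteristics, run to the left:
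\begin{equation}\label{forms}
\md y=-ma\,\md\alpha-\lambda b\,\md\beta,\qquad \md\tau=\eps a\,\md\alpha-b\,\md\beta.
\end{equation}
Put $P=U_\alpha$ and $Z=V_\beta$. Equations \eqref{uv} and the closedness of \eqref{forms} become
\begin{equation}\label{char}
\begin{aligned}
U_\beta&=bG,& a_\beta&=\big((1+\eps)bP+\eps^2aZ\big)/r,& P_\beta&=(bG)_\alpha,\\
V_\alpha&=-(1+\eps)aG,& b_\alpha&=-\eps a_\beta,& Z_\alpha&=-(1+\eps)(aG)_\beta.
\end{aligned}
\end{equation}
After expanding the derivatives on the right and substituting, this is a semilinear system for six unknowns. It is smooth in $\eps\ge0$.

We solve it on the staircase $\Omega=\bigcup_{n\in I}[2n,\infty)\times[-2n,\infty)$, with the following data.
\begin{itemize}
\item On $\beta=-2n$, $2n<\alpha<2n+1$: $a=0$, and $U$ goes affinely from $U_-$ to $U_+$.
\item On $\beta=-2n$, $2n+1<\alpha<2n+2$: $\alpha$ parametrizes $B_nC_n$ affinely in $y$, $U$ is the value of the train, and $a=-y_\alpha/m$.
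\item On $\alpha=2n$, $-2n<\beta<-2n+1$: $b=0$, and $V$ goes affinely from $V_+$ to $V_-$.
\item On $\alpha=2n$, $-2n+1<\beta<-2n+2$: $\beta$ parametrizes $B_nC_{n-1}$ affinely in $\tau$, $V$ is the value of the train, and $b=-\tau_\beta$.
\end{itemize}
For a finite train the two unbounded edges carry the two unbounded arcs, with $a=1$ and $b=1$ respectively. The data for $P,Z$ are the derivatives of those for $U,V$. The first and third items start the \emph{fan columns} and \emph{fan rows}. All others are \emph{ramp} columns and rows. We call $\sigma=\alpha+\beta\ge0$ the \emph{level}, and write $\cS_n=[2n,2n+1]\times[-2n,-2n+1]$.

\begin{lemma}\label{l:local}
This problem has a unique maximal solution on a set $\{\sigma<\sigma_{\max}\}$. It is bounded up to each lower level, and unbounded if $\sigma_{\max}<\infty$. It is smooth on each cell of the integer grid, and $U,V$ are continuous with $P=U_\alpha$, $Z=V_\beta$. Up to any level below $\sigma_{\max}$ it depends continuously, in the sup norm, on $\eps\ge0$, $T$ and the amplitudes. On each $\cS_n$ one has $a=b=0$.
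\end{lemma}

\begin{proof}
Integrate the first line of \eqref{char} along columns and the second along rows. This gives a Volterra equation in $\sigma$, to which Picard iteration in $L^\infty$ applies. On each cell the solution solves a Goursat problem with smooth data, so it is smooth. The differences $U_\alpha-P$ and $V_\beta-Z$ solve homogeneous linear equations with zero data.

The two one-sided limits of $U$ on a vertical grid line solve the same ordinary differential equation. They start from the same value, because on each arc of $\Gamma$ the train itself solves that equation. So $U$ is continuous, and likewise $V$. On $\cS_n$, $a=b=0$, $U=U(\alpha)$, $V=V(\beta)$ is a solution.
\end{proof}

The forms \eqref{forms} now define a map $(y,\tau)$ that sends $\partial\Omega$ to $\Gamma$ and $\cS_n$ to $B_n$. For $\eps>0$ we call the solution \emph{regular} up to a given level if $a$ and $b$, with their one-sided limits, are positive outside the squares $\cS_n$. For $\eps=0$ we only ask this of $a$. In that case $b=b(\beta)$ is given, and on the fan rows $b=Z=0$ and nothing depends on $\beta$; we collapse each strip of fan rows to a line.

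When $a,b\ge0$, the equations for $U,V$ give a \emph{maximum principle}: beyond a level line or a staircase, $U$ and $V$ stay in any interval that contains their values on that curve and on the remaining part of $\partial\Omega$.

For a periodic train, the solution and $\xi$ are invariant under $(\alpha,\beta)\mapsto(\alpha+2,\beta-2)$. The path $(\alpha-2,\beta)\to(\alpha,\beta)\to(\alpha,\beta-2)$ lies in $\Omega$ when $\alpha+\beta\ge4$. We call it a \emph{loop}. Integrating \eqref{forms} over its row part and its column part gives
\begin{equation}\label{loop}
\eps\int a\,\md\alpha+\int b\,\md\beta=T,\qquad \int ma\,\md\alpha-\int\lambda b\,\md\beta=X.
\end{equation}

\subsection{Riccati equations}
Let $p=-P/a$ and $z=Z/b$. These ratios control the gradient, since
\begin{equation}\label{grad}
rU_y=p-\eps G,\qquad rV_y=(1+\eps)G-\eps z,\qquad V_\tau+\lambda V_y=-z.
\end{equation}
From \eqref{char},
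\begin{align*}
p_\beta&=(\eps G-p)\,a_\beta/a+b\big(G_Up+(1+\eps)GG_V\big),\\
z_\alpha&=\big(\eps z-(1+\eps)G\big)\,a_\beta/b-(1+\eps)a\,(G_Vz+GG_U).
\end{align*}
With $I_1=\int_0^VGr^{-5/2}\md V$ and $I_2=\int_0^UGr^{-5/2}\md U$, put
\[
\tilde p=r^{-3/2}p-\eps^3I_1,\qquad\tilde z=r^{-3/2}z+(1+\eps)^2I_2.
\]
The terms in $Z$ cancel from $\tilde p_\beta$, and those in $P$ cancel from $\tilde z_\alpha$. We obtain $\tilde p_\beta=b\,\cR$ and $\tilde z_\alpha=a\,\cT$, where
\begin{equation}\label{ricc}
\begin{aligned}
\cR&=(1+\eps)r^{-5/2}p(p-2\eps G)+r^{-3/2}\big(G_Up+(1+\eps)GG_V\big)-\eps^3G\,\partial_UI_1,\\
\cT&=\eps^2r^{-5/2}z\big(\eps z-2(1+\eps)G\big)-(1+\eps)r^{-3/2}(G_Vz+GG_U)-(1+\eps)^3G\,\partial_VI_2.
\end{aligned}
\end{equation}
In particular, with $p_*=g_0/(1+\eps)$,
\begin{equation}\label{logistic}
\begin{aligned}
\cR&=(1+\eps)r^{-5/2}p\,(p-p_*)+O\big(|U-V|(1+|p|)\big),\\
\cT&=r^{-5/2}z\,\big(\eps^3z-(1+\eps)g_0\big)+O\big(|U-V|(1+|z|)\big).
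\end{aligned}
\end{equation}
The threshold $p_*$ is exactly the value of $p$ at the sonic point of a train. The slow family is harmless, as we show first.

\begin{lemma}\label{l:slow}
Let $\eps>0$. Suppose that up to some level $a>0$ outside the squares, and that $|U|,|V|\le3$ in regime \textup{(O)}, or $U,V=O(A)$ in regime \textup{(S)}. Then the solution is regular up to that level. Moreover $z\le C$ in regime \textup{(O)} and $z\le CA$ in regime \textup{(S)}, with $C$ independent of the level and of the small parameter.
\end{lemma}

\begin{proof}
A ramp row starts with $b>0$ and with $z=O(1)$, respectively $z=O(A^2)$. A fan row leaves its square with $b=0$ and, by \eqref{kick}, with $Z<0$. Thus $b_\alpha=-\eps^3aZ/r>0$ there, and $z$ starts from $-\infty$.

In regime (O), \eqref{ricc} gives $\cT=-z+O(1+\eps|z|+\eps^3z^2)$. So $\cT<0$ at $\tilde z=C_1$, for $C_1$ large and then $\eps$ small. In regime (S), \eqref{logistic} gives $\cT<0$ at $\tilde z=C_1A$, for $C_1$ large and then $A$ small. This proves the bound as long as $b>0$. Since $b_\alpha=-\eps r^{-1}\big((1+\eps)P+\eps^2az\big)b$, the bound in turn keeps $b$ positive.
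\end{proof}

\begin{lemma}\label{l:cont}
Let $\eps>0$ and $3<\sigma_*\le\infty$. Suppose that the solution is regular below $\sigma_*$, and that $p,z$ are bounded above on $\{3\le\sigma<\sigma_*\}$. Then $p,z$ are bounded there. If $\sigma_*<\infty$, the solution is regular beyond $\sigma_*$.
\end{lemma}

\begin{proof}
The maximum principle bounds $U,V$. The quadratics $\cR,\cT$ have positive leading coefficients, which bounds $p,z$ from below. Hence $|P|\le Ca$, $|Z|\le Cb$ and $|a_\beta|+|b_\alpha|\le Cab$.

For a given point, take $\int a\,\md\alpha$ over its row and $\int b\,\md\beta$ over its column, both from $\partial\Omega$. Then $\eps\int a+\int b$ is the difference of the values of $\tau$ at the two boundary points, so it is bounded when $\sigma$ is. Thus $\log a$ and $\log b$ are bounded on $\{3\le\sigma<\sigma_*\}$ if $\sigma_*<\infty$, and Lemma \ref{l:local} concludes.
\end{proof}

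\subsection{Return to physical variables}
The solution fills the whole left of $\Gamma$ when it satisfies the escape condition
\begin{equation}\label{escape}
\xi\to-\infty\quad\text{as }\sigma\to\infty.
\end{equation}

\begin{lemma}\label{l:glue}
A solution that is regular up to level $\sigma_1$, glued to the train along $\Gamma$, defines an entropy solution. It is locally Lipschitz outside the shocks $\{y=y_n,\ \tau\ge nT\}$. Its domain contains the half-plane $\xi>\xi_0$ if $\xi\le\xi_0$ at level $\sigma_1\ge3$. Its domain is $\R^2$ if $\sigma_1=\infty$ and \eqref{escape} holds.

For an everywhere regular solution, \eqref{escape} always holds if the train is finite. It holds for a periodic train if $\lambda-S$ has a positive lower bound for large $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{forms}, each level set of $\tau$ is a single curve, up to the collapsed sets. It starts on $\partial\Omega$, continues up to level $\sigma_1$, and $\alpha,\beta$ are nondecreasing along it. On it $\md y=-ra\,\md\alpha$. This gives injectivity and the statements on the domain.

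Off the collapsed sets the Jacobian is $rab>0$, so \eqref{uv} holds. The two solutions agree on $\Gamma\setminus\{B_n\}$. The isolated points $B_n$ are removable for the weak formulation and the entropy inequality, because the solution is bounded.

Next, $\xi_\alpha=-(m+\eps S)a$ and $\xi_\beta=-(\lambda-S)b$, and $m+\eps S$ is bounded below by a positive constant in both regimes. For a finite train $\lambda>-3$, by \eqref{kick} and the maximum principle. Then $\xi$ is nonincreasing in each variable and tends to $-\infty$ along both unbounded edges, which gives \eqref{escape}. For a periodic train, $\xi$ drops by the same amount along the two parts of a loop. By \eqref{loop} this amount has a positive lower bound for large $\sigma$.
\end{proof}

\begin{lemma}\label{l:conv}
Let $\eps\ge0$. Suppose that the solution is regular on $\Omega$, that $p,z$ are bounded for $\sigma\ge3$, and that \eqref{escape} holds. Then $U$ and $V$ tend to a common limit $U_\infty$ as $\sigma\to\infty$. For a finite train $U_\infty=U_{\min}$. For a periodic train
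\begin{equation}\label{rh}
(TJ+X\rho)(U_\infty,U_\infty)=M.
\end{equation}
If moreover $\limsup p<p_*$ and $\limsup\eps^3z<(1+\eps)g_0$, then $p,z\to0$.
\end{lemma}

\begin{proof}
Let $U_\infty=\limsup_{\sigma\to\infty}\max(U,V)$, and translate the physical solution along a sequence of points that realizes this value. These points move away from all shocks. By \eqref{grad}, a subsequence converges locally uniformly to a Lipschitz solution of \eqref{uv} on $\R^2$. It satisfies $U,V\le U_\infty$, with equality for one of them at the origin.

If $U=U_\infty$ at a point, then along the forward fast characteristic $(U_\infty-U)'\le g\,(U_\infty-U)$. So $U=U_\infty$ on it, and then $V=U_\infty$ too. Similarly, if $V=U_\infty$ at a point, then $U=V=U_\infty$ on the slow characteristic to its right. Hence the limit equals $(U_\infty,U_\infty)$ on a sector. It follows that the original solution is arbitrarily close to this constant on arbitrarily large and remote discs.

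For a periodic train, loops have images of bounded diameter by \eqref{loop}, so such a disc contains one. The maximum principle beyond the staircase formed by its translates gives convergence. By \eqref{mass}, the time average of $J-S\rho$ at fixed $\xi$ is independent of $\xi$. This is \eqref{rh}.

For a finite train, $U,V\ge U_{\min}$. The function $f=J+3\big(\rho-\rho(U_{\min},U_{\min})\big)$ vanishes at $(U_{\min},U_{\min})$ and has gradient $(U+3,1)+O(\eps)$. So $2f\ge U+V-2U_{\min}$. Both ends of a line $\xi=\text{const}$ lie on the right of $\Gamma$, where $f$ decays exponentially. By \eqref{mass}, $\int f\,\md\tau$ over this line is finite and independent of $\xi$. The large discs then force $U_\infty=U_{\min}$, which gives convergence.

Finally, for $\sigma\ge\sigma_1$ with $\sigma_1$ large, the equations \eqref{logistic} are small perturbations of logistic equations. By hypothesis $p,z$ lie in compact subsets of the basins of $0$. Consider a characteristic that reaches a much higher level. By \eqref{escape}, either it has run a long way in $\{\sigma\ge\sigma_1\}$, or it started on a remote part of an unbounded edge, where its datum $p$ or $z$ is small. Hence $p,z\to0$.
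\end{proof}

\section{Positivity analysis at $F=2$}\label{s:limit}

System \eqref{limit} has no small parameter, and we now treat it for trains of every amplitude. For a periodic train put
\[
\Delta(A,T)=4A-X+\frac{X^2}{2T},\qquad A=2\tanh\frac X4.
\]

\begin{proposition}\label{p:limit}
Let $\eps=0$. The solution is global and regular, and $p\le1+U/2$. If the train is finite, or periodic with $\Delta>0$, then $U,V\to U_\infty$ and $p\to0$ as $\sigma\to\infty$. For a finite train $U_\infty=-2$. For a periodic train $U_\infty=S+\kappa$, where $\kappa$ is the positive root of
\begin{equation}\label{kappa}
T\big(\kappa+\tfrac12\kappa^2\big)=\Delta(A,T).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: no shocks form.} Here $b=b(\beta)\ge0$, and \eqref{char} reads
\begin{gather*}
U_\beta=b(V-U),\qquad a_\beta=bP,\qquad P_\beta=b\big(a(U-V)-P\big),\\
V_\alpha=a(U-V),\qquad Z_\alpha=b(P-a)(U-V)-aZ.
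\end{gather*}
We measure the distance from the train by
\[
\psi=-V-\tfrac12U^2,\qquad K=\psi_\beta+b\psi=-Z-b\big(UV+V-\tfrac12U^2\big),\qquad E=P+a\big(1+\tfrac12U\big).
\]
Direct differentiation gives
\begin{equation}\label{cone}
\begin{aligned}
\psi_\beta&=K-b\psi,& K_\alpha&=a\,(b\psi-K),\\
E_\beta&=\tfrac12b\,(UE+a\psi),& a_\beta&=b\,\big(E-(1+\tfrac12U)a\big).
\end{aligned}
\end{equation}
By \eqref{train0}, all rows start with $K=0$. Ramp columns start with $\psi=E=0$ and $a>0$. Fan columns start with $\psi=(U_+^2-U^2)/2\ge0$, $E=P>0$ and $a=0$.

Let $n(\sigma)$ be the supremum of the negative parts of $\psi,K,E,a$ up to level $\sigma$. Up to any level below $\sigma_{\max}$, the negative part of $a\psi$ is at most $Cn$. Variation of constants in \eqref{cone} gives $n(\sigma)\le C\int_0^\sigma n$, so $n=0$. The same equations then show that $E>0$ on fan columns and that $a>0$ outside the squares. The inequality $E\ge0$ is $p\le1+U/2$.

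The maximum principle gives $|U|,|V|\le2$. Then $0\le\psi\le2$, so $0\le K\le2b$ and $|Z|\le Cb$. The pair $(a,P)$ solves a linear system with bounded coefficients. Thus the solution is global and regular, and $z$ is bounded. The equation $p_\beta=b(p^2-p+V-U)$ bounds $p$ from below for $\sigma\ge3$.

\emph{Step 2: escape.} By Lemma \ref{l:glue} we need only consider a periodic train. The form
\[
U\,\md y-J\,\md\tau=-Ua\,\md\alpha+\big(V-\tfrac12U^2\big)b\,\md\beta
\]
is closed, and its integral over one period of $\partial\Omega$ is $-M$. Consider the loop with corner $(\alpha,\beta)$, and put $\ell=\int a\,\md\alpha$. By \eqref{loop}, $\int b=T$ and $\int Ub=\ell-X$. Using $bV=bU+U_\beta$ we find
\[
\int Ua\,\md\alpha+\ell-X+U(\alpha,\beta)-U(\alpha,\beta-2)=M+\frac12\int U^2b\,\md\beta\ge M+\frac{(\ell-X)^2}{2T}.
\]
Therefore
\[
(3+X/T)\,\ell\ge\Delta+U(\alpha,\beta-2)-U(\alpha,\beta).
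\]
Also $\xi(\alpha,\beta-2)-\xi(\alpha,\beta)=\int(U-S)b=\ell$. We sum along the column. The terms in $U$ telescope, so $\Delta>0$ gives \eqref{escape}.

\emph{Step 3: convergence.} Lemma \ref{l:conv} applies. In the periodic case \eqref{rh} reads $\frac12TU_\infty^2+(T+X)U_\infty=M$, which is \eqref{kappa} for $\kappa=U_\infty-S$. Since $0\le\ell\to T\kappa$, the root is the positive one. Since $M<0$, we have $U_\infty<0$. So in both cases $\limsup p\le1+U_\infty/2<1=p_*$, and $p\to0$.
\end{proof}

\section{Invading fronts near onset}\label{s:onset}

\subsection{Persistence}
The limit $\eps\to0$ is singular in \eqref{uv} but regular in \eqref{char}. After finitely many levels the limit solution is close to an equilibrium, with slope far below the threshold. This is an open condition.

\begin{proposition}\label{p:pers}
Let $(A,T)$ range over a compact subset of $\{\Delta>0\}$, or fix $T$ and the amplitudes of a finite train. For small $\eps>0$, all hypotheses of Lemma \ref{l:conv} hold, including the last two. As $\eps\to0$, $U_\infty$ tends uniformly to its value at $\eps=0$.
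\end{proposition}

\begin{proof}
By compactness it suffices to treat parameters near a fixed value. Let $U_0>S$ be the limit given there by Proposition \ref{p:limit}, and let $0<\delta<(U_0-S)/2$ be small. Choose $\sigma_0>4$ so that the limit solution has $|U-U_0|,|V-U_0|<\delta/2$ and $p<1/4$ for $\sigma\ge\sigma_0$.

By Lemma \ref{l:local}, nearby solutions exist up to level $\sigma_0$ and are uniformly close to the limit solution. On a fan column, just after its square, $b$ and $P$ are bounded below by positive constants. So $a_\beta-\eps^2aZ/r=(1+\eps)bP/r>0$, and $a>0$ there. Elsewhere outside the squares $a>0$ by uniform closeness. By Lemma \ref{l:slow} the solution is regular up to $\sigma_0$. At that level
\begin{equation}\label{trap}
|U-U_0|\le\delta,\qquad|V-U_0|\le\delta,\qquad\tilde p\le1/2.
\end{equation}
For a finite train the remaining boundary data satisfy \eqref{trap} too. Indeed the state is constant on the unbounded fast arc, while on the slow one $U$ decreases to $U_{\min}$ and $p=O(U-U_{\min})$.

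As long as the solution is regular, the maximum principle preserves the first two bounds. The third is preserved because, by \eqref{logistic}, $\cR=-1/4+O(\delta+\eps)$ at $\tilde p=1/2$. Lemmas \ref{l:slow} and \ref{l:cont} now give a global regular solution with $p,z$ bounded and $z\le C$. For $\sigma\ge\sigma_0$, $\lambda-S$ has a positive lower bound, so \eqref{escape} holds. Finally $|U_\infty-U_0|\le\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Prescribed speed and frequency}

\begin{theorem}\label{t:onset}
For each compact set $\cK\subset(0,\infty)^2$ there is $F_\cK>2$ with the following property. For $2<F<F_\cK$ and $(\kappa,\varpi)\in\cK$, system \eqref{sv} has an invading front with speed and frequency \eqref{param}. Its wake satisfies \eqref{select}.

In particular, for all $F>2$ close to $2$ there is an invading front with $(s,\omega)=(s_{\rm abs},\omega_*)$. As $F\to2$ its wake satisfies
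\[
L\to\frac{X_*}2,\qquad\frac{H_+-H_-}{F-2}\to\frac43\tanh\frac{X_*}4,
\]
where $X_*\approx4.07$ is the unique positive root of \eqref{Xstar}.
\end{theorem}

\begin{proof}
We work with $H_s=1$ and rescale at the end. The upstream state is $U=V=u$, of height $r^2$ with $r=1+\frac23\eps u$. Before rescaling, the front must have speed $rs$ and period $2\pi r/\omega$. These two conditions and \eqref{rh} read
\begin{equation}\label{match}
T=\frac{\pi F^2r}{(F+2)\varpi},\qquad
\frac{F+1}3\,u-\frac{2\kappa r}F=-\frac XT,\qquad (TJ+X\rho)(u,u)=M.
\end{equation}
For $A$ in a compact interval, the implicit function theorem solves the first two equations with $T=\pi/\varpi+O(\eps)$ and $u=\kappa-X/T+O(\eps)$, continuously in $A$. The third equation then takes the form
\[
\Delta(A,\pi/\varpi)-\frac\pi\varpi\big(\kappa+\tfrac12\kappa^2\big)=O(\eps).
\]
Now $\Delta\to0$ as $A\to0$ and $\Delta\to\infty$ as $A\to2$. So the intermediate value theorem gives a solution of \eqref{match} with $(A,T)$ in a compact subset of $\{\Delta>0\}$ that depends only on $\cK$.

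Proposition \ref{p:pers} and Lemmas \ref{l:glue} and \ref{l:conv} give a front with these parameters. Its limit $U_\infty$ solves the third equation, and $U_\infty-u=o(1)$ by \eqref{kappa}. Near $u$ the left side of that equation has derivative $T(1+\kappa)+o(1)>0$. So $U_\infty=u$, as required.

For $\kappa=\varpi=1$ the limiting equation is \eqref{Xstar}. Its left side has derivative $X/\pi+1-2\tanh^2(X/4)$. This is positive, because $2\tanh^2(X/4)-1<\tanh(X/4)<X/4$. Hence the root is unique and $X\to X_*$. After rescaling, $L=2X/(F^2r^2)$ and $H_+-H_-=\frac23(F-2)A/r^2$.
\end{proof}

\subsection{Fronts with a terminal shock}
Let $\nu=\sqrt{H_L/H_R}>1$. By \cite[Proposition 2.1]{FRYZ}, no noncharacteristic hydraulic shock joins $H_L$ to $H_R$ when $F>\nu(\nu+1)$. Near onset these end states are joined by the following pattern.

\begin{corollary}\label{c:pattern}
Let $\vartheta=(\nu(\nu+1)-2)/(F-2)$ range over a compact subset of $(0,1)$, and let $F>2$ be close enough to $2$. Then \eqref{sv} has an entropy solution on $t\ge0$ with end heights $H_L=1$ and $H_R=\nu^{-2}$, of the following form. For $x<ct$ it is an invading front of speed $s_{\rm abs}$, whose wake has speed $c$. For $x>ct$ it consists of one more ramp, followed by a Lax shock of speed $c$ to the constant state $(H_R,H_R^{3/2})$.
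\end{corollary}

\begin{proof}
Scale so that $H_R=H_{\min}$. Then $r=\nu/\nu_F$, so $u=-2(1-\vartheta)+O(\eps)$. The second equation of \eqref{match}, with $\kappa=1$, fixes $X/T=1-u+O(\eps)$. The third becomes
\[
\frac MX=\frac{2u-u^2/2}{1-u}+O(\eps),
\]
and the fraction on the right lies in $(-2,0)$. At $\eps=0$, $M/X=4A/X-2$ goes from $0$ to $-2$ as $A$ goes from $0$ to $2$. So the equation has a solution $A$, and $\Delta=3T/2+O(\eps)$. As above, there is a front with these parameters and with limit $u$.

For $\tau\ge0$ this front equals its wake on $y>0$. We replace that part by a single ramp, prolonged up to the height conjugate to $H_{\min}$ and followed by the constant state $H_{\min}$.
\end{proof}

\subsection{Formation of rolls from uniform flow}

\begin{theorem}\label{t:form}
Let $N\ge0$ and $A_1,\dots,A_N\in(0,2)$. Let $F>2$ be close enough to $2$, and let $(H,Q)$ be the finite train with these amplitudes. Then \eqref{sv} has an entropy solution on $\R^2$, Lipschitz in $x$ for each $t<0$, such that
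\[
\lim_{t\to-\infty}\big\|(h,q)(t)-(H_{\min},H_{\min}^{3/2})\big\|_{W^{1,\infty}}=0,\qquad
\lim_{t\to+\infty}\big\|(h,q)(t)-(H,Q)(\cdot-ct)\big\|_{L^\infty}=0.
\]
For some $\delta>0$ and all large $t$, it equals the train exactly on $x-ct\ge-\delta t$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:pers} with $T=1$. On the left of $\Gamma$, $\sigma\to\infty$ uniformly as $\tau\to\pm\infty$. By Lemma \ref{l:conv} and \eqref{grad}, the solution tends there to the equilibrium $H_{\min}$ and its gradient tends to zero. For $\tau<0$ the solution equals this equilibrium on the right of $\Gamma$. As $\tau\to+\infty$, $\Gamma$ recedes linearly to $y=-\infty$, where the train tends to the same equilibrium.
\end{proof}

\section{Short waves for $2<F\le4$}\label{s:short}

Away from onset we do not have \eqref{cone}. For short waves, however, the passage of the threshold is decided by one weighted integral of $\psi=-J$, which can be computed.

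\begin{theorem}\label{t:short}
Let $2<F\le4$ and $1-1/F<s<1+1/F$. For every sufficiently large $\omega$, system \eqref{sv} has an invading front of speed $s$ and frequency $\omega$. Its wake satisfies \eqref{select}.
\end{theorem}

\begin{proof}
We show that in regime (S) all hypotheses of Lemma \ref{l:conv} hold, and then match parameters.

\emph{Step 1: setup.} The data are $O(A)$, and the right sides of \eqref{char} vanish to second order at $0$. So up to level $6$ the unknowns differ from their data by $O(A^2)$. There, $a$ on ramp columns, $b$ on ramp rows and $P$ on fan columns are bounded below by a positive multiple of $A$. On a fan column, $bP\gtrsim A^2$ on the first unit interval after the square, and $bP\ge-CA^3$ afterwards. Hence $a>0$ there as well. By Lemma \ref{l:slow} the solution is regular up to level $6$.

As long as it is regular, $U,V=O(A)$ and $z\le CA$. On fan columns $p$ starts from $-\infty$, so $\tilde p\le CA$ there by \eqref{logistic}. Let $\sigma_*\ge6$ be the supremum of the levels up to which the solution is regular and $\tilde p\le2p_*$. If $\sigma_*<\infty$, Lemma \ref{l:cont} shows that $\tilde p=2p_*$ at level $\sigma_*$ on some ramp column. We will exclude this. The constants below do not depend on $\sigma_*$.

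Put $\zeta=\xi/S=y/S-\tau$. In the variables $(y,\zeta)$ the solution is $X$-periodic in $y$, and it equals the train for $\zeta\le0$. The function $\zeta$ is nondecreasing in $\alpha$ and $\beta$. By periodicity, its value at any point is at most its value at any point two levels higher. By Lemma \ref{l:glue}, the physical solution is thus defined up to the line $\zeta=\text{const}$ through each point of level at most $\sigma_*-2$.

\emph{Step 2: $\psi=O(A^2)$.} With $j=\frac83\eps^2J$, the momentum equation in \eqref{sv} is $\eps J_\tau+\Phi_y=\Sigma$, where
\[
\Phi=\frac3{16\eps^2}\Big(\frac{(j-1)^2}h+\frac{h^2-3}2\Big),\qquad
\Sigma=\frac3{8\eps^2}\Big(h-\frac1{F^2}\Big(F+1+\frac{j-1}h\Big)^2\Big).
\]
Up to errors $O(\psi^2+|\psi\rho|+|\rho|^3)$,
\begin{equation}\label{expand}
\Phi=\psi+\tfrac12\rho^2,\qquad\Sigma=g_0(\rho+\psi)+k_1\rho^2,\qquad k_1=\frac{2(2F-1)}{3F^2}.
\end{equation}
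In the variables $(y,\zeta)$ the two balance laws are
\begin{equation}\label{laws}
(\psi+S\rho)_\zeta+S\psi_y=0,\qquad(\Phi+\eps S\psi)_\zeta+S\Phi_y=S\Sigma.
\end{equation}
Let $\av\cdot$ be the mean in $y$, and $\av\cdot_0$ its value on the train. Then $\av\psi+S\av\rho=S\av\rho_0$. Also $\av\Sigma_0=0$, which gives $g_0\av\rho_0=-k_1\av{\rho^2}_0+O(A^3)$. The quantity $Y=\av{\Phi+\eps S\psi}$ therefore satisfies
\[
Y=(1+\eps S)\av\psi+O(A^2),\qquad Y'=-g_0(1-S)\av\psi+O(A^2),\qquad Y(0)=O(A^2).
\]
This equation is damped, so $\av\psi=O(A^2)$ and hence $\av V=O(A^2)$.

Orient a line $\zeta=\text{const}$ so that $\beta$ increases and $\alpha$ decreases. On it
\[
\md V=zb\,\md\beta-(1+\eps)aG\,\md\alpha\le CA\,|\md\tau|,
\]
and the same bound holds on any part that lies in the train. Since $V$ is periodic on the line and $T=O(A)$, its oscillation is $O(A^2)$. So $V=O(A^2)$ up to level $\sigma_*-2$. Over the last two levels $V$ changes by $O(A^2)$ along rows, by \eqref{loop}. Thus
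\begin{equation}\label{small}
|V|+|\psi|\le C_0A^2\qquad\text{for }\sigma\le\sigma_*.
\end{equation}

\emph{Step 3: the distance to the threshold.} Regard $\cR$ as a function of $(\tilde p,U,V)$. Expanding \eqref{ricc} at $(p_*,0,0)$ gives, to first order,
\[
\cR=g_0(\tilde p-p_*)+\eps g_0p_*R+g_0^2k_2\,(V-U),\qquad k_2=1-\frac{5\eps}3-\frac{4\eps^2}{3(1+2\eps)}.
\]
On a ramp of the train, $V=V_D(U)=O(U^2)$ and $\tilde p=p_D(U)$, with smooth functions and $p_D(0)=p_*$. They satisfy $\cR(p_D,U,V_D)=p_D'\,G(U,V_D)$. Differentiating at $0$ gives $2g_0p_D'(0)=-\cR_U$.

Put $d=p_D(U)-\tilde p$. We have $V-V_D(U)=-(1+O(A))\psi$, and $\md\zeta=(1+O(A))b\,\md\beta$ on columns. Extend each ramp column through the train up to $\zeta=0$. Along it
\begin{equation}\label{deq}
\frac{\md d}{\md\zeta}=\big(g_0+O(A+|d|)\big)d+\big(\mu+O(A)\big)\psi,\qquad d(0)=0,
\end{equation}
where
\[
\mu=\cR_V+\tfrac12\cR_U=\frac{g_0^2}2\Big(k_2+\frac{\eps(1-\eps)}{1+\eps}\Big).
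\]
The number $k_2$ decreases with $\eps$ and vanishes at $\eps=1/2$. So $\mu>0$. This is where $F\le4$ is used.

Fix $\zeta_1$, to be chosen below. By \eqref{small} and \eqref{deq}, $d=O(A^2)$ for $\zeta\le\zeta_1+1$. So for small $A$ the value $2p_*$ is not reached there, and the physical solution is defined for $\zeta\le\zeta_1$. With $\theta=e^{-g_0\zeta}$,
\begin{equation}\label{dz}
d(\zeta_1)=\mu\,e^{g_0\zeta_1}\int_0^{\zeta_1}\theta\,\psi\,\md\zeta+O(A^3),
\end{equation}
the integral being taken along the column.

\emph{Step 4: the weighted integral.} In this step $A\to0$ with $\zeta\le\zeta_1$, and limits are uniform over ramp columns and $S$. By \eqref{small}, along fast characteristics $\md\rho/\md\zeta=-g_0\rho+O(A^2)$ in integrated form, and $\md y/\md\zeta=-\rho+O(A^2)$. On the train $\rho_y=g_0+O(A)$. Let $y_s$ be a sonic point and $\eta=g_0(y-y_s)/A$. A characteristic that starts with $\rho=\varrho A$ has $\rho/A=\varrho\theta+O(A)$. Its position is $\eta=\varrho\theta+O(A)$ for a ramp column, and $\eta=1-\varrho(1-\theta)+O(A)$ for a fan column. Hence, for $\zeta>0$, $\rho/A$ tends to the $2$-periodic function
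\[
\Lambda=\eta\quad(|\eta|\le\theta),\qquad\Lambda=\theta\,\frac{1-\eta}{1-\theta}\quad(\theta\le\eta\le2-\theta),
\]
and $\av{\Lambda^2}=\theta^2/3$.

By \eqref{small} the errors in \eqref{expand} are $O(A^3)$. The equation for $Y$ then shows that $\av\psi/A^2\to\Psi$, where
\begin{equation}\label{mean}
(1+\eps S)\Psi'+g_0(1-S)\Psi=\tfrac12D'+k_1|S|D,\qquad\Psi(0)=0,\qquad D=\tfrac13(1-\theta^2).
\end{equation}

Now let $y=\gamma(\zeta)$ be a ramp column. Multiply the second law in \eqref{laws} by $\theta$, and integrate between $\gamma$ and a line $y=y_1$ at distance $O(A)$. Since $\gamma'=O(A)$, we get
\[
\int_0^{\zeta_1}\theta\,\big[\psi+\tfrac12\rho^2\big]_\gamma^{y_1}\md\zeta
=g_0\int_0^{\zeta_1}\theta\int_\gamma^{y_1}\rho\,\md y\,\md\zeta+O(A^3).
\]
The function $\int_0^\eta\Lambda-\frac12\Lambda^2$ vanishes for $|\eta|\le\theta$, where $\gamma$ lies in the limit. On the fan it equals $\theta(1-\varrho^2)/2$, so its mean is $\theta(1-\theta)/3$. Averaging in $y_1$ over a period gives
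\[
A^{-2}\int_0^{\zeta_1}\theta\,\psi(\gamma(\zeta),\zeta)\,\md\zeta\longrightarrow
\int_0^{\zeta_1}\theta\Big(\Psi-\frac{\theta(1-\theta)}3\Big)\md\zeta.
\]
We have $g_0\int_0^\infty\theta D=2/9$ and $g_0\int_0^\infty\theta^2(1-\theta)/3=1/18$. Multiplying \eqref{mean} by $\theta$ and integrating, we obtain
\begin{equation}\label{positive}
g_0\int_0^\infty\theta\Big(\Psi-\frac{\theta(1-\theta)}3\Big)\md\zeta
=\frac{2+4k_1|S|/g_0}{18\,(2+(1-\eps)|S|)}-\frac1{18}
=\frac{|S|\,\big(\frac53+\eps-\frac4{3F}\big)}{18\,(2+(1-\eps)|S|)}>0.
\end{equation}

\emph{Step 5: conclusion.} By \eqref{small} and \eqref{deq} there are $C_2,\delta>0$, independent of $\zeta_1$ and of small $A$, such that $\md d/\md\zeta\ge g_0d/2$ whenever $C_2A^2\le d\le\delta$. By \eqref{dz} and \eqref{positive} we can choose $\zeta_1$, and then $A$ small, so that $d(\zeta_1)\ge C_2A^2$ on every ramp column. Then $d$ reaches $\delta$ within a uniform time and never falls below it again.

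So $\tilde p$ never reaches $2p_*$, and $\sigma_*=\infty$. Moreover $\limsup p<p_*$. With $z\le CA$ and Lemmas \ref{l:cont} and \ref{l:glue}, all hypotheses of Lemma \ref{l:conv} hold.

It remains to prescribe $s$ and $\omega$. With $r=1+\frac23\eps u$ we need
\[
S=\frac F{2\eps}\Big(rs-1-\frac1F\Big),\qquad (J-S\rho)(u,u)=-S\,\frac MX.
\]
Here $M/X=O(A^2)$, and the left side of the second equation has derivative $1-S>0$ at $u=0$. So there is a solution $u=O(A^2)$, continuous in $A$, and $S$ stays in a compact subset of $(-1/\eps,0)$. The limit $U_\infty=O(A)$ of the corresponding front solves the same equation, by \eqref{rh}, so it equals $u$. The frequency $\omega=2\pi\eps Fr|S|/X$ is continuous in $A$ and tends to infinity as $A\to0$.
\end{proof}

\section{Spatial decay at the absolute spreading speed}\label{s:tail}

\begin{theorem}\label{t:tail}
Consider a front from Theorem \ref{t:onset} or Theorem \ref{t:short} with $s=s_{\rm abs}$ and $\omega\ge\omega_*$. Then for $x\le0$
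\[
\Big(\int_0^{2\pi/\omega}\big|(h,q)(t,x+st)-(1,1)\big|^2\md t\Big)^{1/2}\le C\,(1+|x|)\,e^{F^2x/2}.
\]
\end{theorem}

\begin{proof}
We use the variables of \eqref{uv} after rescaling the upstream height to $1$. Then $S=-g_0$, and $\xi$ is $F^2/2$ times the comoving position. By Lemma \ref{l:conv}, $v=(U,V)$ and its gradient tend to zero as $\xi\to-\infty$. Since $1-\eps g_0=(1+\eps)g_0$, in the variables $(\xi,\tau)$ we have
\[
v_\xi=\mathcal Lv+O\big(|v|(|v|+|v_\tau|)\big),\qquad
\mathcal Lv=\Big(U-V-\frac{U_\tau}{g_0},\ V-U+\frac{\eps V_\tau}{(1+\eps)g_0}\Big).
\]
On the $n$th Fourier mode in time, $\mathcal L$ is an imaginary multiple of the identity plus $\mathrm{Id}+N_k$, where
\[
N_k=\begin{pmatrix}-ik&-1\\-1&ik\end{pmatrix},\qquad k=\frac{n\omega}{\omega_*},\qquad N_k^2=(1-k^2)\,\mathrm{Id}.
\]
For $n\ne0$ we have $|k|\ge1$, so $\|e^{-lN_k}\|\le C(1+l)$ for $l\ge0$, uniformly in $n$. For $n=0$ the eigenvalues of $\mathcal L$ are $2$ and $0$, and the neutral component is the mean of $U+V$.

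The mean of $J-S\rho=(1+\eps)g_0(U+V)+O(|v|^2)$ vanishes, by \eqref{mass}. So the neutral component is $O(\|v\|_{L^\infty}\|v\|_{L^2})$ and can be absorbed. Take $\xi_0$ very negative. Put $\varphi(l)=e^l\|v(\xi_0-l)\|_{L^2}$ and $\delta(l)=\|v(\xi_0-l)\|_{W^{1,\infty}}$. Duhamel's formula gives
\begin{equation}\label{duh}
\varphi(l)\le C(1+l)+C\int_0^l(1+l-l')\,\delta(l')\varphi(l')\,\md l'.
\end{equation}
Since $\delta$ is small, $\varphi(l)\le Ce^{l/2}$. So $v$ decays exponentially in $L^2$, and by interpolation in $L^\infty$. By \eqref{logistic}, $p$ and $z$ then decay exponentially, and by \eqref{grad} so does $\delta$. Gronwall's lemma, applied to \eqref{duh} divided by $1+l$, now gives $\varphi(l)\le C(1+l)$.
\end{proof}

\end{document}
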